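# Exact-Repair Regenerating Codes: The Optimal Storage-Bandwidth Trade-off with Many Helper Nodes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study $(n,k,d)$ exact-repair regenerating codes, in which any $k$ of the $n$ nodes recover a file and any $d$ nodes rebuild a failed node exactly. Elyasi and Mohajer conjectured that their cascade codes achieve the optimal trade-off between storage and repair bandwidth. Tian recently proved this for $d=k$. We prove it for every $k$ and $n$ whenever $d\ge 7k^2$, with no linearity assumption. Thus, for each $k$, the trade-off is determined for all but finitely many $d$. More precisely, the segment between the cascade codes of modes $m-1$ and $m$ is optimal whenever $d-k\ge 27(m-1)(k-m-1)$. The proof uses round-by-round removal of redundancy as a converse argument. It gives a finite system of linear inequalities, all of which hold with equality at both ends of the segment. A stability estimate for this system then yields the bound.

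## I. Introduction

A distributed storage system must survive node failures and replace lost nodes at a small communication cost. Regenerating codes were introduced in [1] to model these requirements. A file of size $B$ is stored on $n$ nodes of capacity $\alpha$, and any $k$ nodes recover it. A failed node is replaced by downloading $\beta$ units from each of any $d$ helpers. If the new node may differ from the failed one, the cut-set bound of [1] gives the optimal trade-off. If it must be identical, the trade-off can be strictly worse [2], and finding it in general is a long-standing problem.

The two ends of the trade-off are the minimum bandwidth regenerating (MBR) and minimum storage regenerating (MSR) points. Layered codes [3] and determinant codes [4] achieve interior points. The best known construction for general parameters is the family of cascade codes [5], and Moulin codes [6] achieve the same points. It was conjectured in [5] that this trade-off is optimal.

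For $d=k$, matching converses for linear codes were obtained in [7], [8], [9]. Tian [10] recently removed the linearity assumption by using conditional copies of node contents. For $d>k$, the bounds in [9], [11], [12], [13] improve on the cut-set bound, and the trade-off is known for $k=3$ [13]. To our knowledge, no published result determines the entire trade-off for any $d>k\ge4$.

Our argument resembles an idea of Namboodiri and Rajan [14] from multi-access coded caching. There, a subfile indexed by a set $\mathcal T$ reaches a user $\mathcal U$ with multiplicity $|\mathcal T\cap\mathcal U|$. Their placement removes this redundancy in rounds. Subfiles are decoded in decreasing order of multiplicity, and each round stores only what the earlier rounds have not supplied. Our converse has a similar schedule. Information about each node is revealed in rounds, and each round is charged only for what it adds.

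An arbitrary code has no subfiles, so we carry out the rounds with conditional copies, as in [10]. When $d>k$, the helpers outside the $k$ nodes under consideration cause a difficulty. They need side information about all $k$ nodes, whereas a round produces side information about at most $k-1$. We therefore change the set of $k$ nodes from round to round and record when each node entered it.

### A. Contributions

- We determine the optimal trade-off for all $k$ and all $n>d\ge7k^2$, proving the conjecture of [5] in this range (Theorem 1).
- We give a sufficient condition for the optimality of each individual segment (Theorem 2). For a fixed segment, the condition is linear in $k$.
- For every sufficiently small fixed ratio $k/d$, we determine the segments near both ends exactly. On the others, the relative gap decreases faster than exponentially in $d/k$ (Theorem 3).

We do not prove the conjecture for all parameters.

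### B. Notations

We write $[a:b]=\{a,\ldots,b\}$ and $[a]=[1:a]$. For a set $\mathcal K$ of nodes, $W_{\mathcal K}$ is the family $(W_j)_{j\in\mathcal K}$, indexed by the names of the nodes. For a set $\mathcal S$ of integers, $\mathcal S_{\ge u}$ and $\mathcal S_{>u}$ are its subsets of elements at least $u$ and greater than $u$, respectively. We take $0^0=1$, and $\binom ab=0$ unless $0\le b\le a$. Throughout,
$$e=d-k,\qquad r=d-k+1 .$$

Section II gives the model, and Section III gives the tools and an example. The results are stated in Section IV and proved in Section V. Two calculations are deferred to the appendices.

## II. System Model and Problem Formulation

Let $1\le k\le d<n$. The file is a finite random variable of entropy $B$. Node $j$ stores a function $W_j$ of the file, with $H(W_j)\le\alpha$. The contents of any $k$ nodes determine the file.

For every node $j$ and every set of $d$ other nodes, each helper $i$ in the set sends a function $S_{i\to j}$ of $W_i$, with $H(S_{i\to j})\le\beta$. These $d$ messages determine $W_j$. All the functions are arbitrary, and the messages may depend on the helper set.

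**Definition 1.** The optimal trade-off region is the closure of the set of pairs $(\alpha/B,\beta/B)$ over all $(n,k,d)$ exact-repair codes with a uniform file and $B>0$.

Any $d+1$ nodes of a code form a $(d+1,k,d)$ code with the same $B,\alpha,\beta$. In all converse arguments we therefore take $n=d+1=k+r$. Each node then has only one helper set.

Every code satisfies the cut-set bound [1]
$$B\le\sum_{i=0}^{k-1}\min\{\alpha,(d-i)\beta\}.\tag{1}$$

## III. Preliminaries

### A. Review of the cascade codes in [5]

By [5, Theorem 1], for all $k\le d<n$ and every mode $\mu\in[k]$, there is an exact-repair code over a sufficiently large finite field with parameters
$$\alpha_\mu=\sum_{s=0}^{\mu}e^{\mu-s}\binom ks,\qquad \beta_\mu=\sum_{s=0}^{\mu}e^{\mu-s}\binom{k-1}{s-1},\qquad B_\mu=k\alpha_\mu-\binom{k}{\mu+1},\tag{2}$$
measured in field symbols. Pascal's rule gives
$$\alpha_\mu-r\beta_\mu=\binom{k-1}{\mu}.\tag{3}$$
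Mode $1$ is the MBR point, with $(\alpha_1,\beta_1)=(d,1)$. Mode $k$ is the MSR point, with $\alpha_k=r\beta_k$ and $B_k=k\alpha_k$. Define
$$B_{\rm cas}(\alpha,\beta)=\max\Big\{\sum_\mu\xi_\mu B_\mu:\ \xi_\mu\ge0,\ \sum_\mu\xi_\mu\alpha_\mu\le\alpha,\ \sum_\mu\xi_\mu\beta_\mu\le\beta\Big\}.$$
By space sharing, every pair $(\bar\alpha,\bar\beta)$ with $B_{\rm cas}(\bar\alpha,\bar\beta)\ge1$ lies in the optimal trade-off region.

### B. Conditional copies and degraded channels

Let $Z$ be jointly distributed with $W_j$. Passing $W_j$ through the channel $P_{Z|W_j}$ with fresh randomness produces a *conditional copy* $Y$ of $Z$. The pairs $(W_j,Y)$ and $(W_j,Z)$ have the same law, but $Y$ depends on the file only through $W_j$. This construction goes back to [15].

A channel is a *degraded version* of another if it is obtained by following the other with a further channel.

**Lemma 1.** Let $W_{\mathcal U}$ and $W'$ be finite random variables. Pass each $W_j$, $j\in\mathcal U$, through its own channel with independent randomness, and let $Y=(Y_j)_{j\in\mathcal U}$ be the outputs. Then
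$$\sum_{j\in\mathcal U}H(W_j\mid Y_j)-H(W_{\mathcal U}\mid Y,W')$$
does not decrease when the channels are replaced by degraded versions.

*Proof.* Generate each degraded output $Y_j'$ from $Y_j$ with independent randomness. Given $(W_{\mathcal U},W',Y')$, the $Y_j$ are independent, and the law of $Y_j$ depends only on $(W_j,Y_j')$. The increase is therefore
$$\sum_jI(W_j;Y_j\mid Y_j')-I(W_{\mathcal U};Y\mid Y',W')=\sum_jH(Y_j\mid Y_j')-H(Y\mid Y',W')\ge0.\qquad\blacksquare$$

### C. Motivating Example

We illustrate the rounds in the known case $k=3$. All entropies in this example are averaged over the labelings of the nodes. Put
$$x=H(W_3\mid W_1,W_2),\qquad v=H(S_{3\to1}\mid W_1,W_2).$$

In the first round, repairing node 3 gives $x\le r\beta$. Given $W_2$, node 1 is determined by $r+1$ messages. These retain entropy at least $v$ when $W_1$ is also given, so $H(W_1\mid W_2)\le(r+1)\beta-v$. Thus $B\le\alpha+(r+1)\beta-v+x$, and
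$$2B\le2\alpha+(3r+2)\beta-(2v-x).$$

In the second round, each of the $r$ nodes $j\ge4$ reveals a conditional copy $Y_j$ of $(W_1,W_2)$. Together, these copies reveal at most $r(\alpha-x)$ about the file. They also make repair cheaper:
$$H(W_1\mid W_2,W_3,Y)\le rv,\qquad H(W_2\mid W_3,Y)\le rv+\beta .$$
Hence $B\le(r+1)\alpha+\beta+r(2v-x)$. Eliminating $2v-x$ gives
$$(2r+1)B\le(3r+1)\alpha+(3r^2+2r+1)\beta ,$$
which modes 1 and 2 meet with equality.

The copies concern only two nodes, so a third node was added for the second round. For larger $k$, the added nodes have redundancy of their own, which a tight bound must count.

## IV. Main Results

**Theorem 1.** Suppose that
$$d-k\ge27\left\lfloor\frac{(k-2)^2}{4}\right\rfloor ,$$
which holds in particular when $d\ge7k^2$. Then every $(n,k,d)$ exact-repair code satisfies $B\le B_{\rm cas}(\alpha,\beta)$. Consequently, the optimal trade-off region is
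$$\operatorname{conv}\Big\{\Big(\frac{\alpha_\mu}{B_\mu},\frac{\beta_\mu}{B_\mu}\Big):\mu\in[k]\Big\}+\mathbb R_{\ge0}^2 .$$

The proof appears in Section V-B.

In this range, the trade-off does not depend on $n$, and nonlinear codes have no advantage over linear codes. Theorem 1 follows from a statement about one segment.

**Theorem 2.** Let $2\le m\le k-1$, and suppose that
$$d-k\ge27(m-1)(k-m-1).\tag{4}$$
If an $(n,k,d)$ exact-repair code has $(\alpha,\beta)=\xi(\alpha_{m-1},\beta_{m-1})+\xi'(\alpha_m,\beta_m)$ for real numbers $\xi,\xi'$, then
$$B\le\xi B_{m-1}+\xi'B_m .\tag{5}$$

The proof appears in Section V-A.

The proof uses $m$ rounds. Their resemblance to those of [14] is visible in the equality solutions of Appendix A. There, the symbols of a node are indexed by the set $\mathcal T$ of nodes that they help to repair. A symbol is revealed when $\mathcal T$ has a large enough intersection with a prescribed set, and the threshold falls by one in each round.

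**Remark 1.** The repair inequality (8) below is a conditional form of Duursma's ordered repair bound [9]. Combining it with conditional copies is due to Tian [10]. The new steps are the transfer of channels to helpers outside a changing set of $k$ nodes, the comparison with a process started in a later round, and the analysis of the resulting linear system.

Theorem 2 also applies when $k$ grows in proportion to $d$.

**Theorem 3.** Let $L$ be a positive integer and let $d\ge(27L+1)k$. Then (5) holds for every $m\in[2:k]$ with $m\le L+1$ or $m\ge k-L-1$. Moreover, every $(n,k,d)$ exact-repair code satisfies
$$(1-\varepsilon_L)B\le B_{\rm cas}(\alpha,\beta),\qquad \varepsilon_L=\frac1{(L+2)!\,(27L)^{L+1}} .$$

The proof appears in Section V-C.

**Remark 2.** The inequalities in Lemma 3 and their equality solutions in Lemma 4 are valid for every $d\ge k$. Condition (4) is used only in the last step of the proof. We have not optimized the constant 27.

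## V. Proofs

### A. Proof of Theorem 2

Fix $m$ and put $z=k-m\ge1$.

*a) The rounds.* A *profile* is a nondecreasing integer sequence $b=(b_1,\ldots,b_i)$ whose entries are at most $z$ and whose length $|b|=i$ is at most $m$. The length counts rounds, and the entries record how the set of $k$ nodes has changed. We use three operations:

- $b+u$ adds $u$ to every entry;
- $b^-=(b_1-1,\ldots,b_{i-1}-1)$;
- $\langle b\rangle$ deletes all nonpositive entries.

A profile is *positive* if $b=\langle b\rangle$. This includes the empty profile $\emptyset$. A profile is *admissible* if it is nonempty and has no negative entry. For admissible $b$, let
$$p=p(b)=z+1-b_i\in[z+1].$$

An *ordering* is a list $\mathbf j=(j_0,\ldots,j_d)$ of all the nodes, with indices read modulo $d+1$. Let $\mathbf j^u=(j_{-u},j_{1-u},\ldots,j_{d-u})$ be its rotation. Let $\mathbf j^{p,u}$ be $\mathbf j^p$ with the nodes $j_{-p}$ and $j_{-u}$ exchanged.

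By induction on $|b|$, we define a channel $\mathsf C(b,\mathbf j)$ with input $W_{j_0}$. The channel $\mathsf C(\emptyset,\mathbf j)$ has constant output. We always set $\mathsf C(b,\mathbf j)=\mathsf C(\langle b\rangle,\mathbf j)$.

For admissible $b$, divide the nodes into
$$\mathcal K=\{j_1,\ldots,j_{k-p}\},\qquad \mathcal U=\{j_{-u}:0\le u<p+r\}.$$
Using independent randomness, pass $W_{j_{-u}}$ through
$$\mathsf C(b^-+u,\mathbf j^u)\quad\text{if }0\le u<p,\qquad\quad \mathsf C(b^-+p,\mathbf j^{p,u})\quad\text{if }p\le u<p+r,$$
and call the output $Y_u$. Define the *view*
$$Z(b,\mathbf j)=(W_{\mathcal K},Y_0,\ldots,Y_{p+r-1}).$$
If $b$ is positive, let $\mathsf C(b,\mathbf j)$ be the conditional law of $Z(b,\mathbf j)$ given $W_{j_0}$. This completes the definition.

**Lemma 2.**

1. If $b$ is positive and has length $i\ge1$, then $\mathsf C(b,\mathbf j)$ is unchanged by permuting $j_1,\ldots,j_a$, where $a=b_1+m-i$.
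2. If $b'$ is obtained from a profile $b$ by deleting its first entry, then $\mathsf C(b',\mathbf j)$ is a degraded version of $\mathsf C(b,\mathbf j)$.
3. Let $b$ be admissible and $1\le u<p$. For any function $F$ of the file,
$$H\big(F\mid Z(b,\mathbf j),W_{j_0},W_{j_{-1}},\ldots,W_{j_{1-u}}\big)=H\big(F\mid Z(b+u,\mathbf j^u)\big).$$

*Proof.* For 1), use induction on $i$. Since $a\le m-1+b_i=k-p$, the permutation preserves $\mathcal K$. If $i=1$, all the $Y_u$ are constant. Otherwise, consider a constituent channel with profile $b^-+u$, where $0\le u\le p$. The permuted nodes occupy positions $u+1,\ldots,u+a$ of its ordering. If this profile is positive, the channel is invariant under permutations of positions $1,\ldots,a+u$ by induction. If it is not positive, then $u=0$ and $b_1=1$. In that case $\langle b^-\rangle$ is empty, or induction gives invariance in at least the first $m-i+1=a$ positions.

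For 2), the claim is immediate if $b_1\le0$ or $i=1$. Otherwise, $b$ and $b'$ are positive and have the same $p$. By induction, each constituent channel of $Z(b',\mathbf j)$ is a degraded version of the corresponding channel of $Z(b,\mathbf j)$. Applying the degradations independently turns the latter view into the former.

For 3), the outputs $Y_0,\ldots,Y_{u-1}$ can be dropped because their inputs are given. Since $p(b+u)=p-u$, the remaining variables are exactly those defining $Z(b+u,\mathbf j^u)$. ∎

*b) The inequalities.* For a profile $b$, let $Y$ be the output of $\mathsf C(b,\mathbf j)$. Averaging over all orderings, define
$$x(b)=\operatorname*{avg}_{\mathbf j}H(W_{j_0}\mid Y),\qquad v(b)=\operatorname*{avg}_{\mathbf j}H(S_{j_0\to j_1}\mid Y).$$
Both depend only on $\langle b\rangle$. For a function $f$ on profiles and an admissible $b$, put
$$\Phi f(b)=r f(b^-+p)+\sum_{u=1}^{p-1}\big(f(b^-+u)-f(b+u)\big).\tag{6}$$
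For positive profiles, put
$$\Psi(b)=\Phi x(b)-x(b)\quad(b\ne\emptyset),\qquad \Psi(\emptyset)=d\,x(\emptyset)-B.\tag{7}$$

**Lemma 3.** The following inequalities hold.

- **(I)** $\Phi v(b)-x(b)\ge0$ for every nonempty positive $b$.
- **(II)** $\Phi(v-x)(b)+\Psi(\langle b\rangle)\ge0$ for every admissible $b$ with first entry $0$ and last entry at most $z-1$.
- **(III)** $v(b)\ge0$ for every positive $b$ of length $m$.

They remain true when $x(\emptyset)$ and $v(\emptyset)$ are raised to $\alpha$ and $\beta$, with the convention that $x$ and $v$ still depend only on $\langle b\rangle$.

*Proof.* Inequality (III) is immediate. Fix an admissible $b$, write $Z=Z(b,\mathbf j)$, and let $\hat x(b)$ be the average of $H(W_{j_0}\mid Z)$. If $b$ is positive, then $\hat x(b)=x(b)$.

Let $S=(S_{j_{-u}\to j_0})_{1\le u<p+r}$. Since $S$ and $W_{\mathcal K}$ determine $W_{j_0}$,
$$\begin{aligned}H(W_{j_0}\mid Z)&=H(S\mid Z)-H(S\mid Z,W_{j_0})\\&\le\sum_{u=1}^{p+r-1}H(S_{j_{-u}\to j_0}\mid Y_u)-\sum_{u=1}^{p-1}H\big(S_{j_{-u}\to j_0}\mid Z(b+u,\mathbf j^u)\big).\end{aligned}$$
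For the second sum, we applied the chain rule in increasing order of $u$, kept the terms with $u<p$, replaced each earlier message by the contents of its sender, and used Lemma 2(3).

Now average over $\mathbf j$. The maps $\mathbf j\mapsto\mathbf j^u$ and $\mathbf j\mapsto\mathbf j^{p,u}$ are bijections, and they place $j_0$ in positions $u$ and $p$, respectively. In each term, either this position is $1$, or the channel is constant, or Lemma 2(1) lets us exchange this position with position $1$. Hence
$$\hat x(b)\le\Phi v(b).\tag{8}$$
This proves (I).

Next, define the remaining redundancy
$$J(b)=\operatorname*{avg}_{\mathbf j}\Big[\sum_{u=0}^{p+r-1}H(W_{j_{-u}}\mid Y_u)-H(W_{\mathcal U}\mid Z)\Big].$$
The $k$ nodes $j_{1-p},\ldots,j_{k-p}$ determine the file. The chain rule and Lemma 2(3) therefore give
$$J(b)=\Phi x(b)+x(b^-)-\hat x(b).\tag{9}$$

Suppose that $b_1=0$ and $\langle b\rangle\ne\emptyset$. The profiles $b$ and $\langle b\rangle$ have the same $p$. By Lemma 2(2), the constituent channels for $\langle b\rangle$ are degraded versions of those for $b$. Lemma 1 gives $J(b)\le J(\langle b\rangle)$. Since $x(b^-)=x(\langle b\rangle^-)$, equation (9) yields
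$$\Phi x(b)-\hat x(b)\le\Psi(\langle b\rangle).\tag{10}$$
If $\langle b\rangle=\emptyset$, compare with constant channels instead. Lemma 1 and subadditivity give $J(b)\le(d+1)x(\emptyset)-B$. Since $x(b^-)=x(\emptyset)$, (10) holds again. Combining (8) and (10) proves (II).

Finally, $v(\emptyset)$ has a nonnegative coefficient in every inequality, and $x(\emptyset)$ occurs only in (II). If $\langle b\rangle\ne\emptyset$, then $\langle b\rangle^-+u$ is a suffix of $b^-+u$. Each occurrence of $x(\emptyset)$ in $\Phi x(b)$ is therefore matched by one in $\Phi x(\langle b\rangle)$. If $\langle b\rangle=\emptyset$, the net coefficient of $x(\emptyset)$ is at least $d-r-z=m-1$. Thus both values may be increased. ∎

From now on, we regard (I)–(III) as a linear system in $B$ and the values of $x,v$ on positive profiles.

**Lemma 4.** For each $\mu\in\{m-1,m\}$, there is a solution with $x(\emptyset)=\alpha_\mu$, $v(\emptyset)=\beta_\mu$ and $B=B_\mu$ in which every inequality of (I)–(III) is an equality.

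The solutions are constructed in Appendix A.

Suppose that (5) fails. From the solution in Lemma 3, subtract $\xi$ times the solution for mode $m-1$ and $\xi'$ times the solution for mode $m$. The difference satisfies (I)–(III), with $x(\emptyset)=v(\emptyset)=0$ and $\Psi(\emptyset)<0$. Raise $\Psi(\emptyset)$ to zero. We obtain real numbers satisfying (I)–(III) such that
$$x(\emptyset)=v(\emptyset)=\Psi(\emptyset)=0,\qquad\text{and (II) is strict at }b=(0).\tag{11}$$
We show that this is impossible under (4).

*c) A tree of inequalities.* For a positive profile $\lambda$ of length $j$, put $\ell(\lambda)=m-j$ and $c(\lambda)=\lambda_1$, with $c(\emptyset)=z$. We write $\ell,c$ when $\lambda$ is clear. If $\ell\ge1$, define
$$\lambda^u=(\lambda_1-c+u,\ \ldots,\ \lambda_j-c+u,\ z-c+u),\qquad 0\le u\le c,$$
and call $\lambda^1,\ldots,\lambda^c$ the children of $\lambda$.

Every nonempty positive profile $\kappa$ has the unique parent $\kappa^-+p(\kappa)$. The positive profiles thus form a tree with root $\emptyset$, whose leaves are those of length $m$. The profiles in (II) are exactly the $\lambda^0$, one for each non-leaf $\lambda$.

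For a nonempty positive $\kappa$, let $h(\kappa)$ be $z$ minus its last entry. Then
$$c(\lambda^u)=u,\qquad h(\lambda^u)=c-u\le z-1\qquad(1\le u\le c).$$
If $\pi$ is the parent of $\lambda$, so that $\lambda=\pi^c$, then (6) becomes
$$\Phi f(\lambda^u)=rf(\lambda)-\sum_{w=u+1}^{c}f(\lambda^w)+\sum_{w=u}^{c-1}f(\pi^w).\tag{12}$$
At the root the last sum is absent for $f=x$ and $f=v$, by (11). All terms involving $\pi$ below are likewise omitted at the root.

For every profile $b$, normalize by
$$V(b)=r^{-|b|}v(b),\qquad D(b)=r^{-|b|}\big(x(b)-v(b)\big).$$
Divide the inequality at $\lambda^u$ by $r^{|\lambda|+1}$. It takes the form
$$\rho_u(\lambda)+\eta_u(\lambda)\ge0,\qquad 0\le u\le c.\tag{13}$$
For $u\ge1$,
$$\rho_u=V(\lambda)-\sum_{w=u}^{c}V(\lambda^w)-D(\lambda^u),\qquad \eta_u=\frac1r\sum_{w=u}^{c-1}V(\pi^w),$$
while
$$\rho_0=\sum_{w=1}^{c}D(\lambda^w)-D(\lambda),\qquad \eta_0=\frac{\Psi(\langle\lambda^0\rangle)}{r^{|\lambda|+1}}-\frac1r\sum_{w=0}^{c-1}D(\pi^w).$$

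Set $G(\lambda)=cV(\lambda)-\ell D(\lambda)$. Direct summation gives
$$\ell\rho_0+\sum_{u=1}^{c}\rho_u=G(\lambda)-\sum_{u=1}^{c}G(\lambda^u).\tag{14}$$
We have $G=0$ at the root, and $G\ge0$ at the leaves by (III). Define
$$\Sigma=\sum_{\lambda\text{ non-leaf}}\Big(\ell|\rho_0|+\sum_{u=1}^c|\rho_u|\Big)+\sum_{\lambda\text{ leaf}}G(\lambda),\qquad E=\sum_{\lambda\text{ non-leaf}}\Big(\ell|\eta_0|+\sum_{u=1}^c|\eta_u|\Big).$$

By (14), the sum defining $\Sigma$ is zero when its absolute value signs are removed. Hence $\Sigma$ is twice the sum of the negative parts of its terms, and (13) bounds that sum by $E$. At the root, $\eta_0=0$ and $\rho_0>0$ by (11). Therefore
$$0<\Sigma\le2E.\tag{15}$$

If $z=1$, then $c=1$ at every vertex, and all entries of every $\lambda^0$ are zero. Every $\eta_u$ then vanishes, contradicting (15). Assume henceforth that $z\ge2$, and put
$$N=(m-1)(z-1).$$
Then $N\ge\max\{m-1,z-1\}$, and (4) says that $r-1\ge27N$.

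*d) Bounding $E$.* In the following sums, $\kappa$ ranges over the vertices other than the root and the leaves:
$$\bar D=\sum_\kappa h(\kappa)\ell(\kappa)|D(\kappa)|,\qquad \bar V=\sum_\kappa h(\kappa)c(\kappa)|V(\kappa)|,\qquad \bar\Psi=\sum_{\kappa:\,h(\kappa)\ge1}\ell(\kappa)\frac{|\Psi(\kappa)|}{r^{|\kappa|}}.$$

**Lemma 5.** We have $\bar D\le4N\Sigma$ and $\bar V\le4N\Sigma$.

This estimate is proved in Appendix B. We now count the terms of $E$.

- A vertex $\kappa=\pi^w$ with $w\ge1$ occurs in the sums over $\pi^w$ for the $h(\kappa)$ siblings $\lambda=\pi^c$ with $c>w$. For each sibling, $V(\kappa)$ occurs in $c(\kappa)$ of the $\eta_u$, and $D(\kappa)$ occurs with weight $\ell(\kappa)$. These terms contribute at most $(\bar V+\bar D)/r$.
- If $D(\pi^0)\ne0$, then $\pi^0$ consists of $g\ge1$ zeros followed by a nonempty positive $\kappa$, and $D(\pi^0)=r^{-g}D(\kappa)$. The vertex $\pi$ has $h(\kappa)$ children, each with $\ell\le\ell(\kappa)$. These terms contribute at most $\sum_{g\ge1}r^{-g-1}\bar D$.
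- If $\Psi(\langle\lambda^0\rangle)\ne0$, then $\lambda^0$ consists of $g\ge1$ zeros followed by a nonempty positive $\kappa$. Here $h(\kappa)\ge1$ and $\ell(\lambda)\le\ell(\kappa)$. These terms contribute at most $\sum_{g\ge1}r^{-g}\bar\Psi$.

Consequently,
$$(r-1)E\le\bar V+\bar D+\bar\Psi.\tag{16}$$

By (7) and (12), for $u\ge1$,
$$\frac{\Psi(\lambda^u)}{r^{|\lambda|+1}}=\rho_u-\rho_0+\sum_{w=1}^{u}D(\lambda^w)+\frac1r\sum_{w=u}^{c-1}\big(D(\pi^w)+V(\pi^w)\big).$$
To bound $\bar\Psi$, take absolute values, multiply by $\ell-1$, and sum over $1\le u\le c-1$ and all $\lambda$ with $\ell\ge2$.

The $\rho$ terms contribute at most $\max\{m-1,z-1\}\Sigma\le N\Sigma$. Each $D(\lambda^w)$ occurs $c-w$ times, so these terms contribute $\bar D$. In the last sum, $\kappa=\pi^w$ occurs at most $h(\kappa)c(\kappa)$ times, with weight at most $\ell(\kappa)/r$. Moreover, $c(\kappa)\le z-1$ whenever it occurs. Thus
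$$\bar\Psi\le N\Sigma+\bar D+\frac{(z-1)\bar D+(m-1)\bar V}{r}.$$

Substituting into (16), and using Lemma 5 and $r-1\ge27N$, we get
$$E\le\Big(13+\frac{8N}{r}\Big)\frac{N\Sigma}{r-1}\le\Big(13+\frac8{27}\Big)\frac{\Sigma}{27}<\frac\Sigma2 .$$
This contradicts (15) and proves Theorem 2. ∎

### B. Proof of Theorem 1

If $\alpha\ge d\beta$, then (1) gives $B\le\beta B_1\le B_{\rm cas}(\alpha,\beta)$. If $\alpha\le r\beta$, it gives $B\le k\alpha=(\alpha/\alpha_k)B_k\le B_{\rm cas}(\alpha,\beta)$.

Otherwise, $\alpha/\beta$ lies between $\alpha_1/\beta_1=d$ and $\alpha_k/\beta_k=r$. It therefore lies between $\alpha_{m-1}/\beta_{m-1}$ and $\alpha_m/\beta_m$ for some $m\in[2:k]$, and
$$(\alpha,\beta)=\xi(\alpha_{m-1},\beta_{m-1})+\xi'(\alpha_m,\beta_m),\qquad \xi,\xi'\ge0.\tag{17}$$

For $m\le k-1$, we have $(m-1)(k-m-1)\le\lfloor(k-2)^2/4\rfloor$, so Theorem 2 gives (5). For $m=k$, (1) gives $B\le(k-1)\alpha+r\beta$. By (2) and (3), modes $k-1$ and $k$ meet this bound with equality, so (5) holds in this case as well.

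Hence $B\le B_{\rm cas}(\alpha,\beta)$. Together with the achievability in Section III-A, this determines the region. ∎

### C. Proof of Theorem 3

The case $m=k$ was treated above. For the other stated values of $m$, we have $(m-1)(k-m-1)\le Lk$ and $e\ge27Lk$. Theorem 2 therefore applies.

For the second assertion, the argument of Section V-B leaves only the case of (17) with $m\ge L+2$. For $\mu\ge L+1$, the inequality $\alpha_\mu\ge e^\mu$ gives
$$1-\frac{B_\mu}{k\alpha_\mu}=\frac{\binom k{\mu+1}}{k\alpha_\mu}\le\frac{(k/e)^\mu}{(\mu+1)!}\le\varepsilon_L .$$
Thus $(1-\varepsilon_L)B\le(1-\varepsilon_L)k\alpha\le\xi B_{m-1}+\xi'B_m\le B_{\rm cas}(\alpha,\beta)$. ∎

## VI. Conclusion

We showed that cascade codes achieve the optimal exact-repair trade-off among all codes whenever $d\ge7k^2$, and we obtained a wider range for individual segments. The converse removes redundancy in rounds while changing the set of nodes from which the file is recovered. Our stability estimate does not cover the whole trade-off for smaller $d>k$, and we leave the conjecture of [5] open in that range.

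## Appendix A

We prove Lemma 4. Fix $\mu\in\{m-1,m\}$. Let $\omega_s=e^{\mu-s}$ for $-1\le s\le\mu$, and let $\omega_s=0$ for $s>\mu$. Put $\nu_s=\omega_{s-1}+\omega_s$. Then
$$\nu_s=r\omega_s\ \ (0\le s\le\mu),\qquad \nu_{\mu+1}=1,\qquad \nu_s=0\ \ (s>\mu+1).\tag{18}$$

For a profile $b$ of length $i$ with no negative entry, set $a_t=b_t+m-i+t-1$. Let $\tilde x(b)$ be the sum of $\omega_{|\mathcal T|}$ over all $\mathcal T\subseteq[k]$ satisfying
$$|\mathcal T\cap[a_t]|<\mu-i+t\qquad\text{for all }t\in[i].\tag{19}$$
Let $\tilde v(b)$ be the same sum restricted to $1\in\mathcal T$. We take
$$x(b)=\tilde x(\langle b\rangle),\qquad v(b)=\tilde v(\langle b\rangle),\qquad B=B_\mu .$$
By (2), $x(\emptyset)=\alpha_\mu$ and $v(\emptyset)=\beta_\mu$. If $b$ is positive of length $m$, then condition $t=1$ of (19) excludes $1\in\mathcal T$. Hence (III) holds with equality.

Suppose that $i\le m-1$ and $b_t=0$. Then $a_t\ge1$, and every $\mathcal T$ not containing $1$ satisfies $|\mathcal T\cap[a_t]|\le m-i+t-2<\mu-i+t$. Deleting leading entries does not change the other conditions in (19). Therefore $\tilde x-\tilde v=x-v$ on all nonnegative profiles of length at most $m-1$. Since the profiles $b+u$ in (6) are positive,
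$$\Phi(x-v)(b)=\Phi(\tilde x-\tilde v)(b)\qquad\text{for every admissible }b.\tag{20}$$
If $b$ is positive, every profile in (6) is positive, so the tildes may be removed from $x$ and $v$ separately.

Now fix an admissible $b$, and note that $a_i=k-p$. Let $\mathcal I=[1-p:k-p]$. For $\mathcal S\subseteq\mathcal I$, let $\chi(\mathcal S)=1$ if
$$|\{s\in\mathcal S:s\le a_t\}|\le\mu-i+t\qquad\text{for all }t\in[i],$$
and let $\chi(\mathcal S)=0$ otherwise. With all sums over subsets of $\mathcal I$, we claim that
$$\begin{aligned}\tilde x(b+u)&=\sum_{\mathcal S\ni-u}\nu_{|\mathcal S|}\,\chi(\mathcal S_{\ge-u}),&&0\le u<p,\\ \tilde x(b^-+u)&=\sum_{\mathcal S\ni-u}\nu_{|\mathcal S|}\,\chi(\mathcal S_{>-u}),&&1\le u<p,\\ r\,\tilde x(b^-+p)&=\sum_{\mathcal S}\nu_{|\mathcal S|}\,\chi(\mathcal S).\end{aligned}\tag{21}$$

The conditions (19) for $b+u$ are $|\mathcal T\cap[a_t+u]|+1\le\mu-i+t$ for $t\le i$. For $b^-+u$, they are $|\mathcal T\cap[a_t+u]|\le\mu-i+t$ for $t<i$. When $u<p$, none of them involves the element $k$. Summing over whether $k\in\mathcal T$ gives each $\mathcal T\subseteq[k-1]$ the weight $\nu_{|\mathcal T|+1}$.

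Choose a bijection from $[k-1]$ to $\mathcal I\setminus\{-u\}$ that sends $s$ to $s-u$ for $s\le k-p+u$. Let $\mathcal S$ be the image of $\mathcal T$ together with $-u$. This gives the first two lines of (21). In the second, the additional condition $t=i$ holds whenever $\nu_{|\mathcal S|}\ne0$. For the third line, take $\mathcal S=\mathcal T-p$ and use (18), noting that condition $t=i$ is $|\mathcal S|\le\mu$.

For $1\le u\le p$, the elements $1,\ldots,u$ play identical roles in the conditions above. We may thus compute $\tilde v$ by requiring $u\in\mathcal T$ in place of $1\in\mathcal T$. Hence the formulas (21), except the first at $u=0$, also hold for $\tilde v$ with the sums restricted to $0\in\mathcal S$.

Substituting into (6), the terms belonging to each $\mathcal S$ telescope:
$$\Phi\tilde x(b)=\sum_{\mathcal S}\nu_{|\mathcal S|}\chi(\mathcal S_{\ge0}),\qquad \Phi\tilde v(b)=\sum_{\mathcal S\ni0}\nu_{|\mathcal S|}\chi(\mathcal S_{\ge0})=\tilde x(b).$$
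This proves equality in (I). With (20), it also gives
$$\Phi(x-v)(b)=\sum_{\mathcal S\not\ni0}\nu_{|\mathcal S|}\chi(\mathcal S_{>0}).\tag{22}$$

If $b_t=0$, then $a_t\le\mu-i+t$, so condition $t$ is vacuous in (22). When $\langle b\rangle\ne\emptyset$, the right side of (22) is therefore the same for $b$ and $\langle b\rangle$. For the latter it equals $\Psi(\langle b\rangle)$, by equality in (I). When $\langle b\rangle=\emptyset$, every condition is vacuous, and the right side is
$$\sum_{\mathcal S}\nu_{|\mathcal S|}-\sum_{\mathcal S\ni0}\nu_{|\mathcal S|}=r\alpha_\mu+\binom k{\mu+1}-\alpha_\mu=d\alpha_\mu-B_\mu=\Psi(\emptyset).$$
Thus (II) also holds with equality. ∎

## Appendix B

We prove Lemma 5. For $1\le\ell\le m$, define
$$R_\ell=\sum_{\lambda:\,\ell(\lambda)=\ell}\ \sum_{u=1}^{c}|\rho_u(\lambda)|,\qquad \Gamma_\ell=\sum_{\lambda:\,\ell(\lambda)=\ell}|G(\lambda)|.$$
Put $\bar R=\sum_{\ell=2}^m(\ell-1)R_\ell$ and $\bar\Gamma=\sum_{\ell=1}^{m-1}\Gamma_\ell$, and note that $\Gamma_m=0$. Summing (14) over subtrees gives $\Gamma_\ell\le\Sigma-\sum_{s>\ell}R_s$. Hence
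$$\bar R+\bar\Gamma\le(m-1)\Sigma.\tag{23}$$

Fix a vertex $\lambda$ with $\ell\ge2$, and let
$$\theta_u=V(\lambda)-\sum_{w=u}^{c}V(\lambda^w),\qquad 1\le u\le c+1.$$
For $u\le c$, we have $D(\lambda^u)=\theta_u-\rho_u$ and $V(\lambda^u)=\theta_{u+1}-\theta_u$. The definition of $G(\lambda^u)$ therefore gives
$$(u+\ell-1)\theta_u=u\theta_{u+1}+(\ell-1)\rho_u-G(\lambda^u).$$
Put $f_u=(\ell-1)|\rho_u|+|G(\lambda^u)|$. Then $\ell|\theta_u|\le u|\theta_{u+1}|-(u-1)|\theta_u|+f_u$, and so
$$\ell\sum_{u=1}^{w}|\theta_u|\le w|\theta_{w+1}|+\sum_{u=1}^{w}f_u,\qquad 1\le w\le c.\tag{24}$$

Let $\Theta_\ell$ be the sum of $\sum_{u=1}^c|\theta_u|$ over all vertices with the given $\ell$. Take $w=c$ in (24), and use
$$c|\theta_{c+1}|=c|V(\lambda)|\le\ell|D(\lambda)|+|G(\lambda)|.$$
The sum of $|D(\lambda)|$ over these vertices is at most $\Theta_{\ell+1}+R_{\ell+1}$, where $\Theta_{m+1}=R_{m+1}=0$. Thus
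$$\Theta_\ell\le\Theta_{\ell+1}+R_{\ell+1}+R_\ell+\frac{\Gamma_\ell+\Gamma_{\ell-1}}{\ell}.$$
Iterating and summing, we obtain
$$\sum_{\ell=2}^m\Theta_\ell\le\sum_{s=2}^m(s-1)\Big(2R_s+\frac{\Gamma_s+\Gamma_{s-1}}s\Big)\le2(\bar R+\bar\Gamma).\tag{25}$$

Next, sum (24) over $1\le w\le c-1$. Since $c\le z$,
$$\ell\sum_{u=1}^{c}(c-u)|\theta_u|\le(z-1)\sum_{u=1}^{c}\big(|\theta_u|+f_u\big).$$
The sum of all the $f_u$ over the vertices with $\ell\ge2$ is $\bar R+\bar\Gamma$. Using $|D(\lambda^u)|\le|\theta_u|+|\rho_u|$ and (25), we conclude that
$$\bar D\le(z-1)(4\bar R+3\bar\Gamma).$$
Finally, $c(\kappa)|V(\kappa)|\le\ell(\kappa)|D(\kappa)|+|G(\kappa)|$ gives
$$\bar V\le\bar D+(z-1)\bar\Gamma\le4(z-1)(\bar R+\bar\Gamma).$$
Both bounds in Lemma 5 now follow from (23). ∎
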